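\documentclass[centertags,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ex}[prop]{Example}

\newcommand{\scrp}{{\mathcal P}}
\newcommand{\scrt}{{\mathcal T}}
\newcommand{\scro}{{\mathcal O}}
\newcommand{\scra}{{\mathcal A}}
\newcommand{\ff}{{\mathbb F}}
\newcommand{\fq}{{\mathbb F}_q}
\newcommand{\br}{{\bf r}}

\begin{document}

\title[The true distance of AG-codes of high rate]{On the true minimum distance of algebraic geometry codes of high rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the one-point codes on the Garcia-Stichtenoth tower over $\fq$ have minimum distance linear in the length at every rate below $1-2/(q-\sqrt q)$, and that linearly many errors can be corrected in polynomial time. The Goppa and order bounds give a linear distance only at rates below $1-1/(\sqrt q-1)$. A second method applies to all curves attaining the Drinfeld-Vl\u{a}du\c{t} bound. It shows in particular that the codes on the tower over $\ff_4$ are asymptotically good at every rate below $1/2$.
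\end{abstract}
\maketitle

\section{Introduction}

Let $q=\ell^2$, where $\ell$ is a power of a prime $p$, and consider a function field of genus $g$ over $\fq$. Fix a set $\scrp$ of $n$ rational places, with sum $D$, and a divisor $G$ with support disjoint from $\scrp$. These data define the evaluation code $C_L(\scrp,G)$ and its dual $C_\Omega(\scrp,G)$, whose words are the residues of the differentials in $\Omega(G-D)$ (see \cite{HLP}, \cite{St}). The Goppa bound on the minimum distance of the latter is $\deg G-2g+2$. Asymptotically $n/g$ is at most $\ell-1$ \cite{DV}, so this bound produces good sequences of codes only at rates below $1-1/(\ell-1)$.

The best known explicit curves with $n/g\to\ell-1$ form the tower of Garcia and Stichtenoth \cite{GS}, given by $\scrt_1=\fq(x_1)$ and $\scrt_m=\scrt_{m-1}(x_m)$, with
$$
x_m^\ell+x_m=\frac{x_{m-1}^\ell}{x_{m-1}^{\ell-1}+1}.
$$
Here $\scrp$ consists of the $n=(\ell-1)\ell^m$ places of $\scrt_m$ at which $x_1^\ell+x_1$ takes a value in $\ff_\ell^*$, and $G=\rho Q$, where $Q$ is the only pole of $x_1$. By \cite{PST}, the Weierstrass semigroup at $Q$ has conductor $c=\ell^m-\ell^{\lceil m/2\rceil}$ and genus $g=c-\ell^{\lfloor m/2\rfloor}+1$. As $\rho$ goes down from $2\ell^m$ to $\ell^m$, the redundancy of $C_\Omega(\scrp,\rho Q)$ goes down from at most about $g$ to $o(n)$.

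Campillo, Farr\'an and Munuera observed that this semigroup is Arf, and computed the order (or Feng-Rao) bound of all these codes \cite[theorem 4.1]{CFM}. For $\rho\ge 2c-2$ it equals the Goppa bound, and for $\rho\le 2c-2$ it is smaller than $2\sqrt n$. On the other hand, Chen \cite{Ch1}, \cite{Ch2} found codes on the tower whose true distance exceeds the order bound. This raises the question whether the codes with $g<\rho<2g$ are asymptotically bad, or the bounds are weak. Many refinements of the order bound exist (see \cite{DKP}), but we know of none that decides it. The closest tool is Pellikaan's gonality bound for abundant codes \cite{Pe}. Since the gonality of $\scrt_m$ is at most $\ell^{m-1}$, it concerns only a fraction $1/\ell$ of this range.

Our main result, theorem \ref{main}, answers the question in all but a fraction $2/\ell$ of the range:
$$
\rho\ge\Big(1+\frac2\ell\Big)\ell^m \quad\Longrightarrow\quad d\big(C_\Omega(\scrp,\rho Q)\big)>\frac{n}{\ell^{\ell+2}} .
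$$
Thus the true distance has order $n$ where the order bound has order at most $\sqrt n$, and the codes remain asymptotically good up to the rate $1-2/(q-\ell)$. They can also be decoded up to half of this bound. Our second result, theorem \ref{general}, concerns any curves with $n/g\to\ell-1$ and any divisors of degree at least $(3/2+\varepsilon)g$. It gives a linear distance after some coordinates are deleted, and on the tower no deletion is needed.

The proofs do not use the semigroup. To a function representing a codeword we apply an additive operator made of Hasse derivatives and Frobenius powers. The result has poles only on the support of the word, but it has many zeros, so the support must be large. This adapts the auxiliary functions of Stepanov and Bombieri \cite{Bo} and the Wronskians of St\"ohr and Voloch \cite{SV}; Wronskians with two Frobenius maps appear in \cite{AB}. We determine the order of growth of the distance, and not its exact value. Our constants are far below those of the Gilbert-Varshamov bound, and the question remains open when $1<\rho/\ell^m<\min\{1+2/\ell,3/2\}$.

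Section 2 bounds the derivatives of functions at the ramified places of the tower. The operator is defined and studied in section 3, and section 4 applies it to the minimum distance and to decoding. In section 5 we replace the explicit operator by a dimension count, in order to treat arbitrary optimal curves and the smallest fields. Throughout, $q$ is fixed and the zero code has infinite distance.

\section{Derivatives in the Garcia-Stichtenoth tower}

Write $x=x_1$ and $w=x^\ell+x$. In any extension of $\scrt_1$, the zeros and poles of $w$ will be called {\em cusps}. We use the following facts from \cite[section 3]{GS}. Each step $\scrt_{i+1}/\scrt_i$ is Galois of degree $\ell$. In $\scrt_m/\scrt_1$ only cusps ramify, $Q$ is totally ramified, and the $q-\ell$ rational places where $w^{\ell-1}=1$ split completely. In each step, a place is either unramified, or totally ramified with different exponent $2(\ell-1)$. By transitivity, a place with ramification index $e$ over $\scrt_1$ has different exponent $2(e-1)$.

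Recall that the Hasse derivatives $\partial_i$ with respect to a separating element $t$ are defined by the $\fq$-algebra homomorphism $f\mapsto\sum_i\partial_i(f)z^i$ which sends $t$ to $t+z$ and has $\partial_0f=f$. They extend continuously to every completion, and $\partial_it^h=\binom hi t^{h-i}$ for all integers $h$. If $t$ is regular at a place and $dt$ has order $0$ there, they preserve its local ring.

Let $\Lambda$ be a local field of characteristic $p$, with valuation ring $\scro$. Let $\tau:\Lambda\to\Lambda[[z]]$ be a homomorphism with continuous coefficients, such that $\tau(f)\equiv f\pmod z$.

\begin{defi}
We say that $\tau$ is {\em small} on a local subfield $K$ of $\Lambda$ if $\tau(\pi)-\pi\in\pi^2z\scro[[z]]$ for some local parameter $\pi$ of $K$.
\end{defi}

The map $\tau$ fixes the finite coefficient field of $K$. Hence, if it is small on $K$, expanding in powers of $\pi$ gives
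\begin{equation}\label{small}
\tau(f)-f\in\pi f\,z\scro[[z]]\quad\mbox{for all } f\in K.
\end{equation}

\begin{lemma}\label{lift}
Let $K\subseteq L$ be local subfields of $\Lambda$. Assume that $L/K$ is unramified, or that it is Galois and totally ramified of degree $\ell$, with different exponent $2(\ell-1)$. If $\tau$ is small on $K$, then it is small on $L$.
\end{lemma}
\begin{proof}
In the first case $\pi$ is a local parameter of $L$. In the second, let $\varpi$ be a local parameter of $L$ and $u=1/\varpi$. The Galois group is a $p$-group, so the $\ell-1$ conjugates $\varpi'\ne\varpi$ satisfy $v_L(\varpi'-\varpi)\ge2$. These values add up to $2(\ell-1)$, so all of them equal $2$. Thus $u-u'$ is a unit for every conjugate $u'\neq u$.

Let $H(Y)=Y^\ell+b_1Y^{\ell-1}+\cdots+b_\ell$ be the minimal polynomial of $u$. By the above, $H(u+X)$ lies in $X\scro[X]$ and its linear coefficient is a unit. Since $\varpi$ satisfies an Eisenstein equation, the elements $b_1,\cdots,b_{\ell-1},\pi b_\ell$ are integral, and so is $\pi u^\ell$. Hence, by (\ref{small}), the sum in the equation
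$$
H(u+X)+\sum_{i=1}^{\ell}\big(\tau(b_i)-b_i\big)(u+X)^{\ell-i}=0
$$
has all its coefficients in $z\scro[[z]]$. The series $X=\tau(u)-u\in z\Lambda[[z]]$ satisfies this equation. Solving for its coefficients one by one, we get $X\in z\scro[[z]]$. Then $\tau(\varpi)=\varpi/(1+\varpi X)$ has the required form.
\end{proof}

We shall differentiate with respect to a function which vanishes exactly above $\scrp$. Let
$$
E=\scrt_m(y),\qquad y^{\ell+1}=w,\qquad
t=y^{\ell-1}-y^{\ell-q}=\frac{w^{\ell-1}-1}{y^{q-\ell}} .
$$
This choice is suggested by Elkies' description of the tower in terms of Drinfeld modular curves \cite{El}, in which $t^{\ell+1}$ plays the role of the $j$-invariant. That description is not used below.

Since $v_Q(w)=-\ell^m$, the Kummer extension $E/\scrt_m$ has degree $\ell+1$ and is totally ramified at $Q$. It is unramified outside the cusps, and the places of $\scrp$ split completely in it. Moreover $dx=y^\ell dy$, so $dt=-y^{-2}dx$. Therefore:
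\begin{itemize}
\item the zeros of $t$ are the $N=(\ell+1)n$ places above $\scrp$; they are simple, and the completion at each of them is $\fq((t))$;
\item the poles of $t$ are the cusps;
\item the derivatives $\partial_i$ with respect to $t$ preserve the local ring of every place which is not a cusp.
\end{itemize}
Until the end of section 4, derivatives are taken with respect to $t$, and the valuation $v$ at a cusp of $E$ is normalized by $v(t)=-1$. Thus
\begin{equation}\label{values}
\begin{array}{ll}
v(y)=\dfrac1{q-\ell} & \mbox{at the zeros of $w$,}\\[3mm]
v(y)=-\dfrac{\ell}{q-\ell},\quad v(x)=-\dfrac{\ell+1}{q-\ell} & \mbox{at the pole of $w$.}
\end{array}
\end{equation}

\begin{prop}\label{growth}
Let $f=y^kf_0$, with $f_0\in\scrt_m$ and $k$ an integer. At every cusp of $E$ we have
$$
v(\partial_if)\ge v(f)-\frac{2i}{\ell-1}\quad\mbox{for all } i\ge0.
$$
\end{prop}
\begin{proof}
Let $\Lambda$ be the completion at the cusp. Put $\theta=w$ if it is a zero of $w$, and $\theta=1/w$ otherwise. By (\ref{values}), $\lambda=\theta y^{\ell-1}$ has value $2/(\ell-1)$ in both cases. Let $\tau(f)=\sum_i\partial_i(f)\lambda^iz^i$. We must show that $\tau(f)\in f\scro[[z]]$.

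Write $\tau(y)=y(1+\theta\xi)$, with $\xi\in z\Lambda[[z]]$. The equality $\tau(t)=t+\lambda z$ reads
$$
\frac{(1+\theta\xi)^{\ell-1}-1}{\theta}-w^{1-\ell}\,\frac{(1+\theta^\ell\xi^\ell)^{1-\ell}-1}{\theta}=z.
$$
Both $\theta$ and $(\theta/w)^{\ell-1}$ are integral, so the left side is a power series in $-\xi+\xi^2\scro[[\xi]]$. Hence $\xi\in z\scro[[z]]$. This gives $\tau(y^k)\in y^k\scro[[z]]$ and $\tau(w)-w\in w\theta z\scro[[z]]$.

It follows that $\tau$ is small on the completion of $\scrt_1$. At a zero of $w$ this is immediate, since $w$ is a local parameter. At the pole, $X=\tau(x)-x$ satisfies $X^\ell+X\in z\scro[[z]]$, so $X\in z\scro[[z]]$, and we use the parameter $1/x$. By lemma \ref{lift}, $\tau$ is small on the completion of $\scrt_m$, and (\ref{small}) gives $\tau(f_0)\in f_0\scro[[z]]$.
\end{proof}

\section{Constructing an additive operator}

We look for an operator which preserves regularity at the zeros of $t$, but turns poles at the cusps into zeros. Given digits $d_1,\cdots,d_J\in\{1,\cdots,\ell-1\}$, put $r_i=d_i\ell^{i-1}$ and, for $0\le i\le J$,
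$$
e_i=\sum_{k=1}^ir_k,\qquad S_i=\sum_{k=i+1}^Jr_kq^{J-k}=\sum_{k=i+1}^Jd_k\ell^{2J-k-1}.
$$
These are expansions in base $\ell$, so
\begin{equation}\label{digits}
0\le e_i<\ell^i,\qquad 0\le S_i<\ell^{2J-i-1}.
\end{equation}

\begin{defi}
The {\em operator associated with} $d_1,\cdots,d_J$ is $\Phi=\Phi_0+\cdots+\Phi_J$, where $\Phi_0(f)=t^{-S_0}f^{q^J}$ and
$$
\Phi_i(f)=(-1)^{e_i}\,t^{-S_i}\Big(\partial_{r_i-1}\big(t^{-e_{i-1}-1}f\big)\Big)^{q^{J-i}}\qquad(1\le i\le J).
$$
\end{defi}

It is $\fq$-linear, and it acts on $E$ and on its completions. When $J=1$, the Leibniz rule gives $t^{d_1}\Phi(f)=f^q-\sum_{i<d_1}(-t)^i\partial_if$, which for $f\in\fq[[t]]$ is the difference of two approximations to $f(0)$. In general, each $\Phi_i$ cancels the polar term left by the previous one.

\begin{prop}\label{zeros}
The following holds:
\newline a) $\Phi$ maps $\fq[[t]]$ into itself;
\newline b) $\Phi(1/t)$ has a pole of order exactly $b=q^J+S_0$ at $t=0$.
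\end{prop}
\begin{proof}
For every integer $h$ and $i\ge1$ we have
\begin{equation}\label{monomial}
\Phi_i(t^h)=(-1)^{e_i}\binom{h-e_{i-1}-1}{r_i-1}\,t^{\,q^{J-i}(h-e_i)-S_i}.
\end{equation}
Let $h\ge0$. Since $r_i-1\equiv-1\pmod{\ell^{i-1}}$, Lucas' theorem (which also holds for a negative upper index) shows that the binomial coefficient vanishes modulo $p$ unless $h\equiv e_{i-1}\pmod{\ell^{i-1}}$. By (\ref{digits}), this means $h=e_{i-1}+k\ell^{i-1}$ with $k\ge0$. If $0<k<d_i$, the coefficient is zero. If $k>d_i$, the exponent of $t$ is at least $\ell^{2J-i-1}-S_i>0$. Thus $\Phi_i(t^h)$ is regular, except possibly for
$$
\Phi_i(t^{e_{i-1}})=-(-1)^{e_{i-1}}t^{-S_{i-1}}\quad\mbox{and}\quad
\Phi_i(t^{e_i})=(-1)^{e_i}t^{-S_i}.
$$
Likewise $\Phi_0(t^h)$ is regular except for $\Phi_0(1)=t^{-S_0}$. So for $h=e_i$ with $i<J$, the polar terms of $\Phi_i$ and $\Phi_{i+1}$ cancel, and for $h=e_J$ there is none, because $S_J=0$. Linearity and continuity give a).

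For b), note that $\Phi_0(1/t)=t^{-b}$. By (\ref{digits}) and (\ref{monomial}), for $i\ge1$ the pole of $\Phi_i(1/t)$ has order at most $\ell^{2J-i}+S_i<b$.
\end{proof}

The digits have been arbitrary so far. To obtain zeros at the cusps, we take them in arithmetic progression.

\begin{prop}\label{cusps}
Let $s,J$ be positive integers with $s(J+1)\le\ell$. Put $d_i=s(J+1-i)$, $a=sJ-1$ and
$$
\sigma=\frac{s\,\ell^{J-1}}{(\ell-1)^2}.
$$
Let $f$ be as in proposition \ref{growth}. If $v(f)\ge-a/(q-\ell)$ at a cusp, then $v(\Phi(f))\ge\sigma$ there.
\end{prop}
\begin{proof}
Write $\beta=a/(q-\ell)$. Proposition \ref{growth} also applies to the product of $f$ with a power of $t$. Hence $v(\Phi_i(f))\ge\sigma_i$, where $\sigma_0=S_0-q^J\beta$ and
$$
\sigma_i=S_i+q^{J-i}\Big(e_{i-1}+1-\beta-\frac{2(r_i-1)}{\ell-1}\Big)\qquad(1\le i\le J).
$$
The last equality can be written as
$$
\frac{\sigma_i}{\ell^{2J-i-1}}=\sum_{1\le k\le J,\ k\ne i}d_k\ell^{-|i-k|}-\frac{2d_i}{\ell-1}+\ell^{1-i}\Big(\frac{\ell+1}{\ell-1}-\beta\Big).
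$$
Define $d_k=s(J+1-k)$ for every integer $k$. Since $d_{i-k}+d_{i+k}=2d_i$, the sum over all integers $k\neq i$ is exactly $2d_i/(\ell-1)$. The terms added in this way are computed from
$$
\sum_{k\le0}d_k\ell^k=\frac{s\ell}{\ell-1}\Big(J+1+\frac1{\ell-1}\Big),\qquad
\sum_{k>J}d_k\ell^{-k}=-\frac{s\,\ell^{-J}}{(\ell-1)^2}.
$$
Using also $\sum_{k\ge1}d_k\ell^{-k}=\frac{s}{\ell-1}\big(J-\frac1{\ell-1}\big)$, we obtain
\begin{eqnarray*}
\sigma_0&=&\sigma+\frac{\ell^{2J-1}}{\ell-1}\Big(sJ-a-\frac{s}{\ell-1}\Big),\\
\sigma_i&=&\sigma+\frac{q^{J-i}}{\ell-1}\Big(\ell+1-s(J+1)-\frac{s}{\ell-1}-\frac a\ell\Big).
\end{eqnarray*}
The first parenthesis equals $(\ell-1-s)/(\ell-1)\ge0$. Since $a\le\ell-1-s$, the second is at least $(\ell-1-s)\big(\frac1{\ell-1}-\frac1\ell\big)\ge0$.
\end{proof}

\begin{ex}
Let $q=16$, $s=1$ and $J=3$, so that the digits are $3,2,1$ and $a=2$. Then
$$
\Phi(f)=t^{-912}f^{4096}+t^{-144}\big(\partial_2(f/t)\big)^{256}+t^{-16}\big(\partial_7(f/t^4)\big)^{16}+\partial_{15}(f/t^{12}).
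$$
The numbers $\sigma_0,\cdots,\sigma_3$ are $688/3$, $16$, $8/3$ and $11/6$, while $\sigma=16/9$.
\end{ex}

\section{The true minimum distance}

The evaluation codes and their duals can be treated together. For a real number $a\ge0$, consider the code
$$
\scra(a)=\big\{({\rm res}_P\,f_0\,dx)_{P\in\scrp}\ \big|\ f_0\in L(\lfloor a\ell^{m-1}\rfloor Q+D)\big\}.
$$
The support of the word of $f_0$ is the set of its poles in $\scrp$.

\begin{lemma}\label{subcode}
After multiplying the coordinates by nonzero constants, $\scra(a)$ contains
\newline a) the code $C_\Omega(\scrp,\rho Q)$, if $\rho\ge(2\ell-a)\ell^{m-1}$;
\newline b) the code $C_L(\scrp,\rho Q)$, if $\rho\le n+a\ell^{m-1}$.
\end{lemma}
\begin{proof}
For $\omega\in\Omega(\rho Q-D)$, take $f_0=w^2\omega/dx$. At a zero of $w$ with ramification index $e$, the differential $dx$ has order $2e-2$, so $f_0$ is regular. At $Q$ it has order $-2$, so $v_Q(f_0)\ge\rho+2-2\ell^m$. Elsewhere both $w$ and $dx$ have order $0$. This proves a). For b), divide by $w^{\ell-1}-1$, whose divisor is $D-nQ$.
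\end{proof}

\begin{thm}\label{main}
Let $s,J$ be positive integers with $s(J+1)\le\ell$, and put $a=sJ-1$ and $\delta=s/\ell^{J+3}$. For every $m$, the minimum distance of $\scra(a)$, and hence of the codes in lemma \ref{subcode}, is greater than $\delta n$. In particular:
\newline a) if $\rho\ge(\ell+2)\ell^{m-1}$, then $d(C_\Omega(\scrp,\rho Q))>n/\ell^{\ell+2}$;
\newline b) if $\rho\le n+(\ell-2)\ell^{m-1}$, then $d(C_L(\scrp,\rho Q))>n/\ell^{\ell+2}$.
\end{thm}
\begin{proof}
Let $f_0$ represent a word of $\scra(a)$ of weight $\nu>0$, and let $f=y^{-a}f_0$. We have $v(f_0)\ge0$ at the zeros of $w$, and $v(f_0)\ge a\,v(x)$ at its pole. By (\ref{values}), $v(f)\ge-a/(q-\ell)$ at every cusp.

Let $\Phi$ be the operator of proposition \ref{cusps}. The function $\Phi(f)$ is regular wherever $t$ is a unit. By proposition \ref{zeros}, it has a pole of order $b$ at each of the $(\ell+1)\nu$ places above the support of the word, and it is regular at the other zeros of $t$. In particular $\Phi(f)\neq0$. The pole divisor of $t$ has degree $(\ell+1)n$, so by proposition \ref{cusps} the zeros of $\Phi(f)$ at the cusps have total degree at least $\sigma(\ell+1)n$. Therefore $b\nu\ge\sigma n$. Finally $b<(\ell+1)\ell^{2J-1}$ by (\ref{digits}), whence
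\begin{equation}\label{ratio}
\frac\sigma b>\frac{s}{(\ell-1)^2(\ell+1)\ell^J}>\delta.
\end{equation}
Parts a) and b) are the case $s=1$, $J=\ell-1$.
\end{proof}

\begin{ex}
Over $\ff_{256}$, the Goppa and order bounds give a linear distance at rates below $14/15$. For $\rho=18\cdot16^{m-1}$, the code $C_\Omega(\scrp,\rho Q)$ has rate at least $119/120-o(1)$. Its Goppa bound is about $-7g/8$ and its order bound is less than $2\sqrt n$, yet its distance is linear in $n$.
\end{ex}

The operator can also be applied to a received word. The result can then be decoded with an error locator, as in the basic algorithm (see \cite{SkV}). As usual, we assume that bases of the Riemann-Roch spaces involved and their local expansions are precomputed (see \cite{He}); they depend only on the code.

\begin{thm}\label{decoding}
With the notation of theorem \ref{main}, any $\nu=\lfloor\delta n/2\rfloor$ errors in a word of $\scra(a)$, and hence of the codes in lemma \ref{subcode}, can be corrected with $O(n^3)$ operations in $\fq$.
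\end{thm}
\begin{proof}
Castelnuovo's inequality for the subfields $\scrt_m$ and $\fq(y)$ shows that the genus $g'$ of $E$ satisfies $g'\le(\ell+1)g+\ell(\ell^m-1)<2N$. By (\ref{ratio}) we can fix $k$, independently of $m$, with $q^k(\sigma-b\delta)\ge2$. Let $b'=q^kb$, let $D'$ be the zero divisor of $t$, and let $A$ be $q^k\sigma$ times its pole divisor, with coefficients rounded up. Let $H$ be the multiple of the place above $Q$ of degree $b'(\ell+1)\nu+g'$.

Attach $f$ to the transmitted word as in the previous proof. Then $h=\Phi(f)^{q^k}$ belongs to $L(b'D'-A)$. By proposition \ref{zeros}, the polar part of $h$ at a place $P'$ above $P\in\scrp$ is the $P$-th coordinate of the word times a known polar part of order $b'$. Let $h_{P'}$ be the same expression formed with the received coordinate. Then $h-h_{P'}$ is regular at $P'$, unless $P'$ lies in the divisor $Z\le D'$ of places above the errors.

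Find a nonzero pair $u_0\in L(H)$, $u_1\in L(H+b'D'-A)$ such that $u_1-u_0h_{P'}$ is regular at $P'$ for all $P'\le D'$. This is a linear system of size $O(n)$. It has a solution, namely $(u_0,u_0h)$ with $0\ne u_0\in L(H-b'Z)$. For any solution, $u_1-u_0h\in L(H+b'Z-A)$, and
$$
\deg(H+b'Z-A)\le g'-q^k(\sigma-b\delta)N<0.
$$
Thus $u_1=u_0h$, so $u_0\neq0$ and $h=u_1/u_0$. Expansions of $u_0$ and $u_1$ to precision $O(n)$ now give the polar parts of $h$, and therefore the transmitted word.
\end{proof}

\section{Codes from arbitrary optimal curves}

A general curve has no function like $t$, but an operator can still be found by counting dimensions. Let $F$ be a function field of genus $g_0$ over $\fq$, with a local parameter $\pi_P\in F$ chosen at each place $P$. Let $\scrp_0$ be a set of $n_0$ rational places, and $B=\sum B_PP$ an effective divisor with support disjoint from $\scrp_0$. Put $\gamma=g_0-1+\frac12\deg B$.

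Let $F'/F$ be a finite separable extension, unramified outside $B$, in which $\scrp_0$ splits completely. We normalize the valuations $v$ above $P$ by $v(\pi_P)=1$. When $B_P>0$, we assume that the derivatives with respect to $\pi_P$ satisfy $v(\partial_if)\ge v(f)-iB_P$ for all $f\in F'$. Two cases will be used:
\begin{itemize}
\item[(I)] $F'=F$ and $B=0$.
\item[(II)] $F=\scrt_1$, $F'=\scrt_m$, the set $\scrp_0$ lies below $\scrp$, and $B$ is twice the sum of the $\ell+1$ cusps. Here $\gamma=\ell$ and $n_0=(\ell-1)\gamma$. The assumption follows from lemma \ref{lift} and (\ref{small}), taking $\tau(f)=\sum_i\partial_i(f)\pi_P^{2i}z^i$.
\end{itemize}

Let $M=\sum M_PP$ be a divisor of $F$, whose coefficients on the support of $B$ may be any real numbers. Consider the functions $f\in F'$ with $v(f)\ge-M_P-1$ above each $P\in\scrp_0$, and $v(f)\ge-M_P$ above every other $P$. The values of $\pi_P^{M_P+1}f$ at the places above $\scrp_0$ form a code $C(M)$.

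For a nonzero sequence $\br=(r_0,r_1,\cdots)$ of nonnegative integers, almost all zero, define
$$
R=\sum_jr_j,\quad U=\sum_jr_jq^j,\quad V=\sum_jr_j(r_j-1)q^j,\quad W=\sum_{j<k}r_jr_kq^j,
$$
and $\mu(\br)=(n_0W-\gamma V)/U$. Let $\mu^*(\br)$ be the maximum of $\mu(\br')$ over the nonzero sequences $\br'\le\br$.

\begin{prop}\label{count}
Assume $\Delta=\mu(\br)-\deg M>0$. There is a set $X\subseteq\scrp_0$, with $\#X<2\mu^*(\br)-\deg M$, such that deleting from $C(M)$ the coordinates above $X$ gives a code of minimum distance at least $[F':F]\Delta/(2R)$.
\end{prop}
\begin{proof}
Shifting $\br$ to the right multiplies $U,V,W$ by $q$ and preserves $R,\mu,\mu^*$. So we can assume $U$ large enough for there to be an integer $\alpha$ with
$$
\frac{U\Delta}{2R}\le\alpha\le\frac{U\Delta}{R}-g_0-\deg B.
$$
Choose a divisor $A=\sum A_PP$ of degree $\alpha$ with support disjoint from $\scrp_0$. Consider the operators
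$$
\Psi(f)=\sum_j\sum_{i<r_j}c_{ij}(\partial_if)^{q^j},\qquad (c_{ij})\in F^R,
$$
with derivatives taken with respect to a fixed separating element $x$ of $F$. At a place $P$, with $\pi=\pi_P$, write $f\mapsto\Psi(\pi^{-\lfloor M_P\rfloor}f)$ in the same form using derivatives with respect to $\pi$, and call its coefficients $c^P_{ij}$. By the chain and Leibniz rules,
\begin{equation}\label{change}
c^P_{ij}=c_{ij}\big(\pi^{-\lfloor M_P\rfloor}(d\pi/dx)^i\big)^{q^j}+\mbox{(a combination of the $c_{kj}$ with $k>i$)}.
\end{equation}
We impose two conditions:
\begin{itemize}
\item[(i)] if $P\notin\scrp_0$, then $v_P(c^P_{ij})\ge A_P+q^j(M_P-\lfloor M_P\rfloor+iB_P)$;
\item[(ii)] if $P\in\scrp_0$, then $\Psi$ maps $\pi^{-M_P}\scro$ into $\scro=\fq[[\pi]]$.
\end{itemize}

To make (ii) explicit, define a linear form on $\fq((\pi))[T]$ by $\lambda(\varphi)=\sum c^P_{ij}(\partial_i\varphi)(\pi^{q^j})$, where $\partial_i$ acts on the variable $T$. If $\varphi\in\fq[T]$, then $\lambda(\varphi)=\Psi(\pi^{-M_P}\varphi(\pi))$, so (ii) means that $\lambda(\scro[T])\subseteq\scro$. The form $\lambda$ kills the multiples of $\Pi=\prod_j(T-\pi^{q^j})^{r_j}$. Hence (ii) holds if and only if $\lambda(T^h)\in\scro$ for $0\le h<R$. The determinant of these $R$ conditions is the confluent Vandermonde determinant $\pm\prod_{j<k}(\pi^{q^k}-\pi^{q^j})^{r_jr_k}$, of value $W$.

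Thus (i) and (ii) prescribe a lattice at every place, and define a vector bundle of rank $R$. Its degree is computed from (\ref{change}). Rounding up in (i) costs at most $R\deg B$, so the degree is at least
$$
n_0W-\gamma V-U\deg M-R(\alpha+\deg B)\ge Rg_0.
$$
By the Riemann-Roch theorem for vector bundles, the space of sections has dimension at least $Rg_0+R(1-g_0)>0$. Fix a nonzero solution $(c_{ij})$, and let $X$ be the set of $P\in\scrp_0$ at which $\Psi(\pi^{-M_P-1})$ is regular.

Since $1/T\equiv(\Pi(0)-\Pi)/(T\,\Pi(0))$ modulo $\Pi$, and $\Pi(0)$ has value $U$, the pole of $\Psi(\pi^{-M_P-1})$ at $P\in\scrp_0$ has order at most $U$. Let $f$ represent a word with $\nu>0$ nonzero coordinates above $\scrp_0\setminus X$. Above $\scrp_0$, the function $\Psi(f)$ has exactly $\nu$ poles, each of order at most $U$. Above any other $P$, condition (i) gives $v(\Psi(f))\ge A_P$. Hence $U\nu\ge[F':F]\alpha$, which gives the stated distance.

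It remains to bound $\#X$. By the definition of $X$, the operator also satisfies (i) and (ii) for $M'=M+\sum_{P\in X}P$; from now on $c^P_{ij}$ and $\lambda$ refer to $M'$. Let $\br'\le\br$ be the smallest sequence such that $c_{ij}=0$ for $i\ge r'_j$, and form $\Pi',U',V',W'$ from it. Fix $j$ with $r_j'>0$ and put $i=r'_j-1$, so that $c_{ij}\ne0$. At $P\in\scrp_0$, applying $\lambda$ to $\Pi'/(T-\pi^{q^j})$ gives
$$
v_P(c^P_{ij})\ge-\sum_{k\ne j}r'_kq^{\min\{j,k\}}.
$$
The divisor of $c_{ij}$ has degree zero, so (i) and (\ref{change}) yield
$$
\alpha+q^j\big(\deg M'+2\gamma(r'_j-1)\big)\le n_0\sum_{k\ne j}r'_kq^{\min\{j,k\}}.
$$
Multiplying by $r'_j$ and adding, we get $U'\deg M'+2\gamma V'<2n_0W'$. That is, $\deg M+\#X<2\mu(\br')$.
\end{proof}

When $n_0=(\ell-1)\gamma$, we have $\mu(\br)=\gamma\kappa(\br)$, where $\kappa(\br)=((\ell-1)W-V)/U$.

\begin{lemma}\label{half}
For every $\br$ we have $\kappa(\br)<1/2$, and $\sup_{\br}\kappa(\br)=1/2$.
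\end{lemma}
\begin{proof}
Let $R_j=\sum_{k\ge j}r_k$ and $u_j=R_j-\ell R_{j+1}$. Then
\begin{equation}\label{identity}
\ell U\big(1-2\kappa(\br)\big)=(\ell+1)\sum_jq^ju_j(u_j-1)+(\ell-1)R^2+R.
\end{equation}
Indeed, substituting $r_j=R_j-R_{j+1}$ and shifting indices turns both sides into
$$
2(\ell+1)\sum_jq^jR_j(R_j-\ell R_{j+1})-2R^2-\Big(\ell-\frac1\ell\Big)\sum_jq^jR_j-\frac R\ell .
$$
As the $u_j$ are integers, the right side of (\ref{identity}) is positive.

Now take $k\ge1$ and $h=\ell^k-1$. Let $R_j=(j+1)\ell^{h-j}$ for $j\le h$, $R_j=\ell^{h+k-j}$ for $h\le j\le h+k$, and $R_j=0$ afterwards. This sequence is nonincreasing, so it defines a sequence $\br$, and $U\ge q^{h+k}$. We have $u_j=-\ell^{h-j}$ for $j<h$, and $u_j\in\{0,1\}$ otherwise. Hence the right side of (\ref{identity}) is at most $2(\ell+1)\ell^kq^h$, and $1-2\kappa(\br)\le3\ell^{-k}$.
\end{proof}

\begin{thm}\label{general}
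For every $\varepsilon>0$ there is $\delta=\delta(q,\varepsilon)>0$ with the following properties.
\newline a) Consider a sequence of function fields over $\fq$, with sets $\scrp$ of $n$ rational places, such that $g\to\infty$ and $n/g\to\ell-1$. For all large $g$ and every $G$ with $\deg G\ge(3/2+\varepsilon)g$, one can delete fewer than $\deg G-g$ coordinates from $C_\Omega(\scrp,G)$ so as to obtain minimum distance at least $\delta n$.
\newline b) On every field $\scrt_m$, the code $C_\Omega(\scrp,\rho Q)$ has minimum distance at least $\delta n$ if $\rho\ge(3/2+\varepsilon)\ell^m$, and so has $C_L(\scrp,\rho Q)$ if $\rho\le n+(1/2-\varepsilon)\ell^m$.
\end{thm}
\begin{proof}
We can assume $\varepsilon\le1/6$. Fix $\br$ with $\kappa(\br)>(1-\varepsilon)/2$.

a) Use case (I) with $M=K-G$, where $K$ is a canonical divisor. Then $C(M)$ is $C_\Omega(\scrp,G)$ up to scaling of the coordinates. For each of the finitely many $\br'\le\br$, the quotient $\mu(\br')/g$ tends to $\kappa(\br')<1/2$. So for large $g$ we have $\Delta\ge\varepsilon g/2$ and $2\mu^*(\br)\le g-2$. Proposition \ref{count} gives $\#X<\deg G-g$ and distance at least $\varepsilon g/(4R)$.

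b) Let $a=(1/2-\varepsilon)\ell$. By lemma \ref{subcode} it is enough to treat $\scra(a)$. Use case (II), with $M$ equal to $a$ times the pole of $x$, so that $C(M)$ is $\scra(a)$ up to scaling. Here $\Delta\ge\varepsilon\ell/2$ and $\#X<\ell-a$. Thus every word of weight less than $\varepsilon\ell^m/(4R)$ is supported above $X$.

Suppose that a nonzero such word exists. An automorphism of the field $\scrt_m$ which fixes $Q$ and preserves $\scrp$ transforms its function into that of another word of the same weight. If $\ell\ge3$, use the automorphisms $x_i\mapsto\zeta x_i$ $(1\le i\le m)$, with $\zeta\in\ff_\ell^*$. Their orbits on $\scrp_0$ have $\ell-1$ elements, so $\#X\ge\ell-1$. This is impossible, because $a\ge1$. If $\ell=2$, use the automorphism which fixes every $x_i$ and conjugates the constants. It exchanges the two places of $\scrp_0$, so $\#X=2$, which is again impossible.
\end{proof}

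Note that deleting coordinates does not increase the redundancy of a code. We finish by stating the results on the tower in terms of the rate.

\begin{cor}
Let
$$
\eta<\max\Big\{1-\frac{2}{q-\sqrt q}\,,\ 1-\frac1{2(\sqrt q-1)}\Big\}.
$$
There is $\delta>0$ such that every code $C_\Omega(\scrp,\rho Q)$ of rate at most $\eta$, on any field $\scrt_m$, has minimum distance at least $\delta n$. For $q=4$ this holds for every $\eta<1/2$.
\end{cor}
\begin{proof}
The redundancy is at most $\dim L(\rho Q)\le\max\{\rho,c\}+1-g$, and both $c/\ell^m$ and $g/\ell^m$ tend to $1$. So a rate at most $\eta$ forces $\rho/\ell^m\ge1+(1-\eta)(\ell-1)-o(1)$. The number $1+(1-\eta)(\ell-1)$ exceeds $\min\{1+2/\ell,3/2\}$, hence theorem \ref{main} or theorem \ref{general} applies for all large $m$. The remaining values of $m$ are covered by decreasing $\delta$.
\end{proof}

\end{document}
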